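\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\scB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ii}{\sqrt{-1}\,}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\FS}{FS}
\allowdisplaybreaks

\title{Quantisation of Donaldson's J-flow, uniformly in time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dervan and Keller proved that the J-balancing flow on Bergman metrics of level $k$ converges to Donaldson's J-flow as $k\to\infty$ on bounded time intervals, and for all time if a critical metric exists. We remove this hypothesis. For every pair of polarisations, the convergence holds in the sense of currents, uniformly for $t\in[0,\infty)$. When $k$ and $t$ tend to infinity at arbitrary relative rates, the Bergman metrics converge to the singular solution of the J-equation at the minimal slope. An example shows that the uniform statement is false in the smooth topology, and even in the $C^0$ topology on normalised potentials.

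The main tool is an asymptotically sharp bound for the dimension of an arbitrary linear subsystem of $|L^k|$ by the Monge--Amp\`ere mass of a contact set. It yields an asymptotic maximum principle for the J-balancing flow.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Consider two ample line bundles $L=L_1$ and $L_2$ on a connected projective manifold $M$ of dimension $n\geq2$. Let $h$ be a Hermitian metric on $L$ with K\"ahler curvature form $\omega$, and let $\chi\in c_1(L_2)$ be a K\"ahler form. Write $dd^c=\frac{\sqrt{-1}}{2\pi}\partial\bar\partial$, $\omega_\phi=\omega+dd^c\phi$, $V=\int_M\omega^n$ and $\gamma=V^{-1}\int_M\chi\wedge\omega^{n-1}$. Donaldson's J-flow \cite{Don99} is
\begin{equation}\label{Jflow}
\frac{\partial\phi_t}{\partial t}=\gamma-\Lambda_{\phi_t},\qquad \phi_0=0,\qquad\text{where }\ \Lambda_\phi=\frac{\chi\wedge\omega_\phi^{n-1}}{\omega_\phi^n}.
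\end{equation}
It exists for all time \cite{Che04}. It converges smoothly precisely when there is a \emph{critical metric}, that is, a solution of $\Lambda_\phi=\gamma$ \cite{SW08}.

Dervan and Keller \cite{DK19} quantised this flow. For $k\gg0$, let $\scB_k$ be the space of Hermitian inner products on $H^0(L^k)$, and let $N=\dim H^0(L^k)$. For $G\in\scB_k$ with orthonormal basis $\{s_i\}$, and for a K\"ahler potential $\psi$, put
\[
\FS(G)=\frac1k\log\Big(\frac1N\sum_i|s_i|^2_{h^k}\Big),\qquad
\Hilb_\chi(\psi)=\frac1V\int_M\langle\cdot,\cdot\rangle_{h^k}\,e^{-k\psi}\,\chi\wedge\omega_\psi^{n-1}.
\]
The \emph{J-balancing flow} is
\begin{equation}\label{bal}
\frac{dG_k}{dt}=k\big(\Hilb_\chi(\FS(G_k))-\gamma\,G_k\big),\qquad G_k(0)=\Hilb_\chi(0).
\end{equation}
This is the rescaled flow of \cite{DK19}, written for inner products instead of embeddings. We have multiplied time by a factor $c+O(1/k)$, so that the limit is exactly \eqref{Jflow}. Put $\psi_k(t)=\FS(G_k(t))$, $\omega_k(t)=\omega_{\psi_k(t)}$ and $\omega(t)=\omega_{\phi_t}$.

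\begin{theorem}[{\cite[Theorem 1.1]{DK19}}]\label{DK}
For each $T<\infty$, $\omega_k(t)\to\omega(t)$ in $C^\infty$ as $k\to\infty$, uniformly for $t\in[0,T]$.
\end{theorem}

Dervan and Keller reach $T=\infty$ by assuming that a critical metric exists, which confines the J-flow to a compact set of K\"ahler metrics. Our main result needs no such assumption. We write $\hat u=u-\sup_Mu$.

\begin{theorem}\label{main}
For all $(M,L_1,L_2,\omega,\chi)$ as above,
\[
\lim_{k\to\infty}\ \sup_{t\geq0}\ \big\|\hat\psi_k(t)-\hat\phi_t\big\|_{L^1(M)}=0 .
\]
In particular $\omega_k(t)\to\omega(t)$ as currents, uniformly for $t\in[0,\infty)$.
\end{theorem}

We deduce this from the existence of a joint limit in $k$ and $t$. Brackets denote non-pluripolar products \cite{BEGZ10}.

\begin{theorem}\label{joint}
There are a K\"ahler current $\omega_\infty\in c_1(L)$ and a constant $\zeta>0$ such that
\[
\omega_k(t)\longrightarrow\omega_\infty\quad\text{as }\min(k,t)\to\infty,
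\qquad\text{and}\qquad
\chi\wedge\langle\omega_\infty^{n-1}\rangle=\zeta\,\langle\omega_\infty^n\rangle .
\]
\end{theorem}

For fixed $k$, any limit point of $\omega_k(t)$ as $t\to\infty$ is the Fubini--Study current of a linear subsystem of $|L^k|$, which may have base points. The two theorems show that the quantum limit commutes with the large time limit.

\begin{corollary}\label{commute}
For each $k$, let $\omega_k(\infty)$ be any weak limit point of $\omega_k(t)$ as $t\to\infty$. Then $\lim_{k\to\infty}\omega_k(\infty)=\omega_\infty=\lim_{t\to\infty}\omega(t)$.
\end{corollary}

Theorem \ref{main} uses a weaker topology than Theorem \ref{DK}. Some weakening is unavoidable.

\begin{theorem}\label{example}
Let $M$ be the blow-up of $\mathbb P^2$ at a point, with hyperplane class $\mathsf H$ and exceptional curve $\mathsf E$. Let $L_1=4\mathsf H-\mathsf E$ and $L_2=2\mathsf H-\mathsf E$. For every $k$, both $\|\hat\psi_k(t)-\hat\phi_t\|_{C^0}$ and $\|\omega_k(t)-\omega(t)\|_{C^0}$ tend to infinity as $t\to\infty$.
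\end{theorem}

The two flows can also be compared inside $\scB_k$. For $q\in C^\infty(M,\R)$ set
\[
H_q=\frac1V\int_M\langle\cdot,\cdot\rangle_{h^k}\,e^{-kq}\,\omega^n\in\scB_k .
\]
For $H,G\in\scB_k$ define $A=A(H,G)$ by $G=H(e^{-kA}\cdot,\cdot)$. It is self-adjoint for both inner products, and $d_k(H,G)=(\frac1N\tr A^2)^{1/2}$ is the rescaled symmetric space distance.

\begin{theorem}\label{dist}
One has $\displaystyle\lim_{k\to\infty}\sup_{t\geq0}\frac{d_k(G_k(t),H_{\phi_t})}{1+t}=0$.
\end{theorem}

Theorem \ref{dist} allows errors which grow with $t$, so it does not give Theorem \ref{main}. The additional ingredient is an estimate for arbitrary linear systems. For $s\in H^0(L^k)$ put $\|s\|_\psi^2=\sup_M|s|^2_{h^k}e^{-k\psi}$. Let $P(\psi,q)$ be the largest $\omega$-psh function below $\min(\psi,q)$.

\begin{theorem}\label{dim}
Let $q\in C^\infty(M,\R)$ and $\eps>0$. There is $k_0$ such that, for every $k\geq k_0$, every K\"ahler potential $\psi$ and every subspace $U\subset H^0(L^k)$ on which $\|\cdot\|_\psi\leq\|\cdot\|_q$,
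\[
\frac{\dim U}{N}\leq\frac1V\int_{\{P(\psi+\eps,\,q)=q\}}\omega_q^n+\eps .
\]
\end{theorem}

The point is that $k_0$ does not depend on $\psi$. The theorem is a metric analogue of the effective bounds for linear series of Yuan and Zhang \cite{YZ18}, although the proof is different.

\subsection{The J-flow without critical metrics}
The existence of a critical metric is a numerical condition on $(L_1,L_2)$ which can fail. The criterion was conjectured by Lejmi--Sz\'ekelyhidi \cite{LS15} and established in \cite{Che21,DP21,Son20}. When it fails, Datar--Mete--Song \cite{DMS23} predicted a canonical singular solution at a \emph{minimal slope}. Liu \cite{Liu26} recently proved its existence and uniqueness. He also showed that the J-flow converges to it weakly, and smoothly outside an analytic set $Z$. By Corollary \ref{commute}, $\omega_\infty$ is Liu's current and $n\zeta$ is the minimal slope. Our proofs do not rely on \cite{Liu26}, but the statements below which concern only $\omega_\infty$ and the J-flow are due to him.

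On the finite dimensional side, Theorem \ref{DK} follows Fine's method for the Calabi flow \cite{Fin10}. Hashimoto--Keller \cite{HK18} characterised the fixed points of \eqref{bal} by Chow stability. Quantisation of optimal destabilisers has been studied in related settings by Hisamoto \cite{His24} and Yao \cite{Yao25}. We know of no earlier comparison of \eqref{Jflow} and \eqref{bal} that is uniform in time in the absence of a critical metric. We obtain no rate in Theorem \ref{main}, and we do not know whether the uniform convergence is smooth on compact subsets of $M\setminus Z$.

\subsection{Organisation of the paper}
Bergman kernel expansions are not uniform along a degenerating flow. Instead we show that every limit of $\hat\psi_k(t)$ is a viscosity subsolution, in the spirit of Barles--Souganidis \cite{BS91}. Their method requires a comparison principle for the approximating scheme, and Theorem \ref{dim} takes its place.

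In Section \ref{s2} we use convexity to describe the moment map at large times, and prove Theorem \ref{dist}. Section \ref{s3} proves Theorem \ref{dim}. In Section \ref{s4} we show that a definite proportion of the eigenvalues of $A(H_q,G_k(t))$ lie near the largest one, and we bound the speed of the largest one. Section \ref{s5} contains the proofs of Theorems \ref{main}, \ref{joint} and \ref{example}.

\section{Variational approach to large times}\label{s2}

Replacing $\phi_t$ by $\phi_t-\gamma t$ and $G_k(t)$ by $e^{k\gamma t}G_k(t)$ affects none of our statements. So from now on we drop the terms containing $\gamma$ from \eqref{Jflow} and \eqref{bal}, and we write $G_t=G_k(t)$. Then $G_t$ increases with $t$, and $\FS(G_t)$ decreases. Constants $C$ are independent of $k$ and $t$. We abbreviate $G(s,s)$ to $G(s)$. Note that $d_k(G_0,H_0)=O(1/k)$ and $d_k(H_q,H_{q'})\leq\sup|q-q'|$.

\subsection{Convexity}
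We identify tangent vectors at $G\in\scB_k$ with $G$-self-adjoint operators $X$, the associated geodesic being $r\mapsto G(e^{-krX}\cdot,\cdot)$. With the metric $\langle X,Y\rangle=\frac1N\tr(XY)$ and its norm $\|\cdot\|$, the space $\scB_k$ is a Hadamard manifold with distance $d_k$.

On bounded $\omega$-psh functions define $E_\chi$ by $E_\chi(0)=0$ and
\begin{equation}\label{energy}
E_\chi(u)-E_\chi(v)=\frac1{nV}\sum_{i=0}^{n-1}\int_M(u-v)\,\chi\wedge\omega_u^i\wedge\omega_v^{n-1-i}.
\end{equation}
This functional is increasing and concave, with differential $V^{-1}\chi\wedge\omega_u^{n-1}$. The function $F=E_\chi\circ\FS$ is geodesically convex on $\scB_k$ \cite[Section 3.1]{DK19}. Its gradient is the moment map $B(G)$, defined by
\[
G(B(G)\cdot,\cdot)=\Hilb_\chi(\FS(G)).
\]
It is a positive operator with $\frac1N\tr B(G)=\gamma$. The velocity of $G_t$ is $-B(G_t)$. By convexity, $\|B(G_t)\|$ decreases to a limit $\beta_k\geq\gamma$.

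The next lemma is standard for convex gradient flows; compare \cite[Theorem 4.3.2]{AGS} and \cite{CL10,HS24}.

\begin{lemma}\label{convex}
{\rm(i)} For all $H\in\scB_k$ and $t>0$,
\[
d_k(H,G_t)\leq d_k(H,G_0)+t\|B(H)\|,\qquad \|B(G_t)\|^2\leq\|B(H)\|^2+\frac{d_k(H,G_0)^2}{t^2}.
\]
{\rm(ii)} For fixed $k$ there are $t_j\to\infty$ such that $\Xi(H)=-\lim_jA(H,G_{t_j})/t_j$ exists for all $H$. Its eigenvalues $0\leq\lambda_1\leq\dots\leq\lambda_N$ do not depend on $H$, and neither does the sum $W_\lambda$ of its eigenspaces with eigenvalue at most $\lambda$. Moreover
\begin{equation}\label{align}
\|B(H)-\Xi(H)\|^2\leq\|B(H)\|^2-\beta_k^2 .
\end{equation}
\end{lemma}

\begin{proof}
(i) Put $d=d_k(H,G_t)$. Convexity gives $(d^2/2)'\leq F(H)-F(G_t)\leq\|B(H)\|d$, and hence the first inequality. It also shows that
\[
\tfrac12d^2+t\big(F(G_t)-F(H)\big)+\tfrac12t^2\|B(G_t)\|^2
\]
is non-increasing. The first two terms add up to at least $-\frac12t^2\|B(H)\|^2$, which gives the second inequality.

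(ii) We have $F(G_t)\leq F(G_0)-\beta_k^2t$ and $\limsup_t d_k(G_0,G_t)/t\leq\beta_k$. Choose $t_j$ so that $d_k(G_0,G_{t_j})/t_j$ converges and $G_{t_j}$ converges in the visual compactification. Then the limits $\Xi(H)$ exist, they have norm at most $\beta_k$, and the rays $H(e^{kr\Xi(H)}\cdot,\cdot)$ stay at bounded distance from one another \cite[Chapter II.8]{BH}. The space $W_\lambda$ consists of the sections whose squared norm along the ray is $O(e^{kr\lambda})$, so it is independent of $H$. Also $\lambda_1\geq0$ because $G_t$ increases. Finally, the inequality $F(G_t)-F(H)\geq\langle B(H),A(H,G_t)\rangle$ gives $\langle B(H),\Xi(H)\rangle\geq\beta_k^2$, and \eqref{align} follows.
\end{proof}

We also recall two facts about $H_q$. If $\omega_q\leq R\omega$ with $R\geq1$, the sub-mean value inequality on balls of radius comparable to $(kR)^{-1/2}$ gives
\begin{equation}\label{mean}
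H_q(s)\leq\|s\|_q^2\leq C(kR)^nH_q(s),\qquad\text{hence}\qquad \FS(H_q)\leq q+\frac{C+n\log R}{k}.
\end{equation}
If $q$ is a K\"ahler potential, the Bergman kernel expansion \cite{MM} says that $e^{k(\FS(H_q)-q)}=\omega_q^n/\omega^n+O(1/k)$ in $C^2$. Consequently
\begin{equation}\label{toep}
B(H_q)=\mathcal T_q(\Lambda_q)+O(1/k)
\end{equation}
in operator norm, where $\mathcal T_q(f)$ is the Toeplitz operator of $f$ with respect to $H_q$. This is uniform on compact families of $q$. By the Szeg\H{o} theorem \cite{BG}, the normalised spectral measure of $B(H_q)$ converges to $(\Lambda_q)_*(\omega_q^n/V)$.

\subsection{The limiting speed}
Let $\kappa=\max_M\Lambda_0$. Along the J-flow,
\begin{equation}\label{apriori}
\min_M\Lambda_0\leq\Lambda_{\phi_t}\leq\kappa,\qquad-\kappa t\leq\phi_t\leq0,\qquad\omega(t)\leq Ce^{Ct}\omega .
\end{equation}
The first two estimates come from the maximum principle \cite[Section 2]{SW08}. They imply $\omega(t)\geq\chi/(n\kappa)$. Weinkove's inequality, recalled in the proof of \cite[Lemma 3.1]{SW08}, then gives $(\partial_t-\tilde\Delta)\log\tr_\chi\omega(t)\leq C$, where $\tilde\Delta$ is the linearised operator. This proves the third estimate.

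Put $\sigma_t=(\Lambda_{\phi_t})_*(\omega(t)^n/V)$ and $\beta(t)^2=\int x^2\,d\sigma_t$. The function $\beta(t)$ decreases \cite{Che04} to a limit $\beta\geq\gamma$. Since $\frac{d}{dt}E_\chi(\phi_t)=-\beta(t)^2$, we have $E_\chi(\phi_t)\leq-\beta^2t$.

Fix $c>0$ with $c\,\omega+\mathrm{Ric}(\omega)>0$, where $\mathrm{Ric}(\omega)\in c_1(M)$, and set $H^t=H_{(1-c/k)\phi_t}$. The distance estimate below follows an argument of Berndtsson \cite{Ber18}.

\begin{lemma}\label{competitor}
For $k\gg0$ and all $t\geq0$,
\[
F(H^t)\leq-\beta^2t+\frac{C(1+t)}k,\qquad d_k(H_0,H^t)\leq\Big(1+\frac Ck\Big)\int_0^t\beta(r)\,dr .
\]
\end{lemma}

\begin{proof}
By \eqref{mean} and \eqref{apriori}, $\FS(H^t)\leq\phi_t+C(1+t)/k$. This gives the first inequality.

Let $(u_r)_{0\leq r\leq1}$ be Chen's weak geodesic from $0$ to $\phi_t$ \cite{Che00}. It is $C^1$, and it is a uniform limit of smooth subgeodesics. Its length $(V^{-1}\int\dot u_0^2\,\omega^n)^{1/2}$ is at most the length $\int_0^t\beta(r)dr$ of the J-flow. By the choice of $c$ and Berndtsson's positivity theorem \cite{Ber09}, the logarithm of the $H_{(1-c/k)u_r}$-norm of any non-zero linear form on $H^0(L^k)$ is convex in $r$.

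Let $\{e_i\}$ be an $H_0$-orthonormal eigenbasis of $A(H_0,H^t)$, with eigenvalues $a_i$. These are non-positive because $\phi_t\leq0$. Apply the convexity to the dual basis, and compare the increment on $[0,1]$ with the derivative at $0$. This gives
\[
0\geq a_i\geq\Big(1-\frac ck\Big)\frac1V\int_M\dot u_0\,|e_i|^2\,\omega^n .
\]
Hence $a_i^2\leq V^{-1}\int\dot u_0^2|e_i|^2\omega^n$. Now sum over $i$ and use $\frac1N\sum|e_i|^2\leq1+C/k$.
\end{proof}

\begin{proposition}\label{spec}
One has $\beta_k\to\beta$. The measures $\sigma_t$, as $t\to\infty$, and $\nu_k=\frac1N\sum\delta_{\lambda_i}$, as $k\to\infty$, converge to the same measure $\sigma$ in the quadratic Wasserstein distance $\mathcal W$. As $\min(k,t)\to\infty$,
\[
\|B(G_t)\|\to\beta,\qquad\|B(G_t)-\Xi(G_t)\|\to0,\qquad\tfrac1N\tr\,(B(G_t)-\kappa)_+\to0 .
\]
\end{proposition}

\begin{proof}
For any $H$ we have $F(H^t)\geq F(H)-\|B(H)\|\,d_k(H,H^t)$. Divide by $t$ and let $t\to\infty$. By Lemma \ref{competitor}, $\|B(H)\|\geq\beta-C/k$, and so $\beta_k\geq\beta-C/k$. On the other hand, apply Lemma \ref{convex}(i) with $H=H_{\phi_\tau}$. By \eqref{toep}, $\limsup\|B(G_t)\|\leq\beta(\tau)$ for every $\tau$. Thus both $\beta_k$ and $\|B(G_t)\|$ tend to $\beta$, and \eqref{align} gives $\|B(G_t)-\Xi(G_t)\|\to0$.

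By the Hoffman--Wielandt inequality, the $\mathcal W$-distance between the spectral measures of self-adjoint operators $X,Y$ is at most $\|X-Y\|$. So \eqref{align} with $H=H_{\phi_\tau}$ gives
\[
\limsup_{k\to\infty}\mathcal W(\nu_k,\sigma_\tau)^2\leq\beta(\tau)^2-\beta^2 .
\]
Hence $\sigma_\tau$ is Cauchy, and $\nu_k$ has the same limit $\sigma$. The spectral measure of $B(G_t)$ then also tends to $\sigma$. By \eqref{apriori}, $\sigma$ is supported in $[\min\Lambda_0,\kappa]$, which gives the last claim.
\end{proof}

We define $\zeta=\min\operatorname{supp}\sigma>0$.

\begin{proof}[Proof of Theorem \ref{dist}]
The velocity of $H_{\phi_t}$ is $-\mathcal T_{\phi_t}(\Lambda_{\phi_t})$. On $[0,T]$ it differs from $-B(H_{\phi_t})$ by $O(1/k)$, by \eqref{toep}. Since $F$ is convex, it follows that $d_k(G_t,H_{\phi_t})\leq C_T/k$ on $[0,T]$. Also $d_k(H^t,H_{\phi_t})\leq c\kappa t/k$ for all $t$. It therefore suffices to show that $d_k(G_t,H^t)/t\to0$ as $\min(k,t)\to\infty$.

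By Lemmas \ref{convex}(i) and \ref{competitor} and Proposition \ref{spec}, both $X=G_t$ and $X=H^t$ satisfy
\[
d_k(H_0,X)\leq(\beta+o(1))t,\qquad F(X)\leq-(\beta^2-o(1))t .
\]
Their midpoint $Y$ satisfies the second inequality too. Since
\[
F(Y)\geq F(H_{\phi_\tau})-\|B(H_{\phi_\tau})\|\,d_k(H_{\phi_\tau},Y)
\]
for every $\tau$, we get $d_k(H_0,Y)\geq(\beta-o(1))t$. Non-positive curvature now gives
\[
\tfrac14d_k(G_t,H^t)^2\leq\tfrac12d_k(H_0,G_t)^2+\tfrac12d_k(H_0,H^t)^2-d_k(H_0,Y)^2\leq o(1)\,t^2.\qedhere
\]
\end{proof}

\section{Linear systems and contact sets}\label{s3}

\subsection{Envelopes}
Let $u$ be $\omega$-psh and $q$ smooth. Put $P=P(u,q)$ and $\mathcal C=\{P=q\}$. Then $\omega_q\geq0$ at each point of $\mathcal C$. We use three known results.

First, by Di Nezza--Trapani \cite[Theorem 3.2]{DT21}, for every K\"ahler form $\chi'$,
\begin{equation}\label{contact}
\mathbf 1_{\mathcal C}\,\chi'\wedge\langle\omega_P^{n-1}\rangle=\mathbf 1_{\mathcal C}\,\chi'\wedge\omega_q^{n-1}.
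\end{equation}
Second, $\langle\omega_P^n\rangle\leq\mathbf 1_{\{P=u\}}\langle\omega_u^n\rangle+\mathbf 1_{\mathcal C}\,\omega_q^n$. This is \cite[Lemma 3.7]{DDL18}, applied to $u$ and the envelope of $q$, together with \cite[Corollary 3.4]{DT21}. Third, the total masses of mixed non-pluripolar products do not change when the potentials change by bounded functions \cite{WN19}, \cite[Theorem 1.1]{DDL18}.

Since $P-u$ is bounded and $\{P=u\}\subset\{u\leq q\}$, these results give
\begin{equation}\label{masses}
\int_{\{u>q\}}\langle\omega_u^n\rangle\leq\int_{\mathcal C}\omega_q^n,\qquad
\int_{\mathcal C}\chi\wedge\omega_q^{n-1}\leq\int_M\chi\wedge\langle\omega_u^{n-1}\rangle .
\end{equation}

\subsection{The dimension estimate}
We restrict sections to finitely many real tori. For a suitable choice of radii, the reproducing kernel of $U$ is asymptotically translation invariant at scale $1/k$. The estimate then reduces to the fact that a subset of $\R^n$ has no more volume than its convex hull.

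\begin{proof}[Proof of Theorem \ref{dim}]
We may assume $\eps\leq1$, and it suffices to prove the estimate with $P(\psi+2\eps,q)$. Suppose that it fails for data $(\psi,U)$ along a sequence $k\to\infty$. We shall construct inner products $Q$ on $U$ with $\|s\|_q^2\leq e^{k\eps}Q(s)$ and the following property. If $\{s_i\}$ is a $Q$-orthonormal basis and $\varphi=\frac1k\log\sum|s_i|^2$, then along a subsequence
\begin{equation}\label{goal}
\int_{\{\varphi>q-\eps\}}\omega_\varphi^n\geq n!\,k^{-n}\dim U-o(1).
\end{equation}
This gives a contradiction. Indeed $\sum|s_i|^2=\sup_{Q(s)=1}|s|^2$ pointwise, so $\varphi\leq\psi+\eps$. The contact set of $P(\varphi+\eps,q)$ with $q$ therefore lies in that of $P(\psi+2\eps,q)$. Now apply the first inequality of \eqref{masses} to $\varphi+\eps$, and use $N\sim Vk^n/n!$.

\smallskip\noindent\emph{Step 1: choice of $Q$.}
Take finitely many charts, indexed by $\nu$, each containing the polydisc $\{|z_j|\leq e^2\}$, such that the polydiscs $\{|z_j|<1/2\}$ cover $M$. Choose them so small that $L$ has holomorphic frames $\mathsf e_\nu$ with $|\log|\mathsf e_\nu|_h^2-q|\leq\eps/2$. After slight dilations, the tori $\Sigma_\nu=\{|z_j|=1\text{ for all }j\}$ are distinct. They are connected and real analytic, so each meets the others in a closed set of Haar measure zero.

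Let $d\theta$ be the Haar probability measure, and let $\mathcal L=\bigoplus_\nu L^2((\R/2\pi\mathbb Z)^n,d\theta)$. Writing $s=f_\nu\mathsf e_\nu^k$, put
\[
\iota_xs=\big(f_\nu(e^{x+\ii\theta})\big)_\nu\in\mathcal L,\qquad Q_x(s)=\|\iota_xs\|_{\mathcal L}^2\qquad(x\in\R^n,\ x_j\leq2).
\]
Then
\begin{equation}\label{cauchy}
Q_x(s)\leq Ce^{k\eps/2}\|s\|_q^2,\qquad\text{and}\qquad\|s\|_q^2\leq Ce^{k\eps/2}Q_x(s)\ \text{ if }|x|\leq\tfrac12,
\end{equation}
the second inequality by Cauchy's formula.

Let $D_j=-\ii\partial/\partial\theta_j$, and let $\Pi_x$ be the orthogonal projection of $\mathcal L$ onto $\iota_xU$. Put $g(x)=\log\det(Q_x|_U)$. Since $\iota_{x+y}=e^{y\cdot D}\iota_x$, the second derivative of $g$ in the direction $y$ is
\[
4\tr\big(\Pi_x(y\cdot D)^2\Pi_x\big)-4\tr\big((\Pi_x(y\cdot D)\Pi_x)^2\big)=4\,\|(1-\Pi_x)(y\cdot D)\Pi_x\|_{HS}^2 .
\]
So $g$ is convex. By \eqref{cauchy} its oscillation on $\{|x|\leq\frac12\}$ is $O(k^{n+1})$, and hence so is its gradient on $\{|x|\leq\frac14\}$. By the divergence theorem, the mean of $\Delta g$ on $\{|x|\leq k^{-1/2}\}$ is $O(k^{n+3/2})$. We can therefore choose $x_k$ in this ball with
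\begin{equation}\label{comm}
\|(1-\Pi_{x_k})\,k^{-1}D_j\,\Pi_{x_k}\|_{HS}^2=O(k^{n-1/2})\qquad(1\leq j\leq n).
\end{equation}
Put $Q=Q_{x_k}|_U$. By \eqref{cauchy}, $\|s\|_q^2\leq e^{k\eps}Q(s)$ for large $k$.

\smallskip\noindent\emph{Step 2: the rescaled kernels.}
For each $(\nu,\theta)$ and $w\in\mathbb C^n$ with $|w|\leq k/4$, let $f_i(w)$ be the value of $s_i/\mathsf e_\nu^k$ at $z=e^{x_k+\ii\theta+w/k}$. Set
\[
K_k(w,w')=K_{k,\nu,\theta}(w,w')=k^{-n}\sum_if_i(w)\overline{f_i(w')}.
\]
Then $\sum_\nu\int K_k(0,0)\,d\theta=k^{-n}\dim U$.

Let $Q(s)=1$, and let $c_\alpha$, $\alpha\in\mathbb N^n$, be the Fourier coefficients of one component of $\iota_{x_k}s$. Then $\sum|c_\alpha|^2\leq1$. By \eqref{cauchy} at $x_k+(1,\dots,1)$, we also have $|c_\alpha|\leq Ce^{k/2-|\alpha|}$, where $|\alpha|=\sum\alpha_j$. Treating $|\alpha|\leq2k$ and $|\alpha|>2k$ separately, we get $\sum|c_\alpha|e^{|\alpha||w|/k}\leq Ck^{n/2}e^{2|w|}$. Taking the supremum over $s$ gives $K_k(w,w)\leq Ce^{4|w|}$. So the kernels form a normal family of holomorphic functions of $(w,\bar w')$.

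By \eqref{comm}, $k^{-1}D_j\iota_{x_k}s_i=\sum_lS_{il}\,\iota_{x_k}s_l+\rho_i$, where $S$ is Hermitian and $\sum\|\rho_i\|_{\mathcal L}^2=O(k^{n-1/2})$. For $w,w'\in\ii\R^n$ we evaluate these functions at translates of $\theta$. The terms containing $S$ cancel in $(\partial_{w_j}-\partial_{\bar w'_j})K_k$, and the Cauchy--Schwarz inequality gives
\[
\int\big|(\partial_{w_j}-\partial_{\bar w'_j})K_k(w,w')\big|\,d\theta\leq2k^{-n}(\dim U)^{1/2}\Big(\sum_i\|\rho_i\|_{\mathcal L}^2\Big)^{1/2}=O(k^{-1/4}).
\]
Pass to a subsequence along which, for almost every $(\nu,\theta)$, the integrand tends to zero for all $j$ and all $w,w'\in\ii\mathbb Q^n$. By the identity theorem, every limit point of $K_k$ at such a $(\nu,\theta)$ has the form $\Phi(w+\bar w')$ with $\Phi$ entire.

\smallskip\noindent\emph{Step 3: the limit kernels.}
By Bochner's theorem, $y\mapsto\Phi(\ii y)$ is the Fourier transform of a finite positive measure $\mu$ on $\R^n$. As $\Phi$ is entire, $\Phi(\xi)=\int e^{\alpha\cdot\xi}d\mu(\alpha)$ for all $\xi$.

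Let $\varrho\in C_c^\infty(\R^n)$. Apply Bessel's inequality for the orthonormal family $\iota_{x_k}s_i$ to the function $\theta+y/k\mapsto\varrho(y)$ on the $\nu$-th torus. It reads
\[
\iint K_k(\ii y,\ii y')\,\overline{\varrho(y)}\varrho(y')\,dy\,dy'\leq(2\pi)^n\int|\varrho|^2dy .
\]
Let $\mathcal F\varrho(\alpha)=\int\varrho(y)e^{-\ii\alpha\cdot y}dy$. In the limit we obtain $\int|\mathcal F\varrho|^2d\mu\leq\int|\mathcal F\varrho|^2d\alpha$. This extends by density to Schwartz functions $\varrho$, so $\mu$ is bounded above by Lebesgue measure.

Suppose $\mu\neq0$. Then $\log\Phi$ is smooth and convex on $\R^n$. If $\alpha$ is an interior point of the convex hull of $\operatorname{supp}\mu$, then $\log\Phi(\xi)-\alpha\cdot\xi$ is proper, so $\alpha$ lies in the image of $\nabla\log\Phi$. Hence
\begin{equation}\label{hull}
\int_{\R^n}\det(\nabla^2\log\Phi)\,d\xi\geq\operatorname{vol}(\operatorname{conv}\operatorname{supp}\mu)\geq\mu(\R^n)=\Phi(0).
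\end{equation}

\smallskip\noindent\emph{Step 4: the Monge--Amp\`ere mass.}
In the coordinates $z=e^{x_k+\ii\theta+\xi/(2k)}$, $\xi\in\R^n$, we have, away from the base locus,
\[
\omega_\varphi^n=n!\,J_k\,d\xi\,d\theta,\qquad J_k=\det\big(\partial_{w_j}\partial_{\bar w_l}\log K_k(w,w)\big)\big|_{w=\xi/2}\geq0 .
\]
Let $I_k(\nu,\theta)$ be the integral of $J_k\,d\xi$ over $\{|\xi|\leq\sqrt k,\ K_k(\xi/2,\xi/2)>1/k\}$. On this set $\varphi\geq q-\eps/2$. For almost every $(\nu,\theta)$,
\[
\liminf_k\big(I_k-K_k(0,0)\big)\geq0 .
\]
Indeed, it is enough to check this along subsequences on which $K_k$ converges. It is then clear if $\mu=0$, and it follows from \eqref{hull} otherwise.

Choose disjoint compact sets $\Sigma_\nu'\subset\Sigma_\nu$ whose complements have total Haar measure at most $\eta$. For large $k$ the regions $\{\theta\in\Sigma'_\nu,\ |\xi|\leq\sqrt k\}$ are disjoint in $M$. Since $K_k(0,0)\leq C$, Fatou's lemma gives
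\[
\frac1{n!}\int_{\{\varphi>q-\eps\}}\omega_\varphi^n\geq\sum_\nu\int_{\Sigma'_\nu}I_k\,d\theta\geq k^{-n}\dim U-C\eta-o(1).
\]
As $\eta>0$ is arbitrary, this proves \eqref{goal}.
\end{proof}

\section{The top of the spectrum}\label{s4}

Fix $q\in C^\infty(M,\R)$, which need not be a K\"ahler potential. In this section constants may depend on $q$, but not on $G\in\scB_k$. Write $\psi=\FS(G)$, $B=B(G)$ and $A=A(H_q,G)$. Let $a_1\geq\dots\geq a_N$ be the eigenvalues of $A$, with $H_q$-orthonormal eigenvectors $e_i$. Then $e^{k\psi}=\frac1N\sum e^{ka_i}|e_i|^2$, so \eqref{mean} gives
\begin{equation}\label{top}
a_1=\sup_M(\psi-q)+O(k^{-1}\log k).
\end{equation}
For $b\in\R$ put
\begin{gather*}
P_b=P(\psi,q+b),\qquad\mathcal C_b=\{P_b=q+b\}\subset\{\psi-q\geq b\},\\
v(b)=\frac1V\int_{\mathcal C_b}\omega_q^n,\qquad m(b)=\frac1N\#\{i:a_i\geq b\}.
\end{gather*}
The sets $\mathcal C_b$ and the function $v$ decrease with $b$. On the span of the $e_i$ with $a_i\geq b$ we have
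\begin{equation}\label{span}
\|s\|_\psi^2\leq N\,G(s)\leq Ne^{-kb}\|s\|_q^2 .
\end{equation}
So Theorem \ref{dim} provides a sequence $\eps_k\to0$, independent of $G$ and $b$, with
\begin{equation}\label{count}
m(b)\leq v(b-\eps_k)+\eps_k .
\end{equation}

\subsection{A lower bound for the moment map}

\begin{lemma}\label{key}
For all $G\in\scB_k$ and $a\in\R$,
\[
\frac1N\tr\big((A-a)_+B\big)+\frac Ck\ \geq\ E_\chi(\psi)-E_\chi(P_a)\ \geq\ \frac1V\int_a^\infty\Big(\int_{\mathcal C_b}\chi\wedge\omega_q^{n-1}\Big)db .
\]
\end{lemma}

\begin{proof}
Let $G'$ satisfy $A(H_q,G')=\min(A,a)$, so that $A(G,G')=-(A-a)_+$. By convexity, $F(G)-F(G')\leq\frac1N\tr((A-a)_+B)$. We have $\FS(G')\leq\psi$, and $\FS(G')\leq q+a+C/k$ by \eqref{mean}. Hence $\FS(G')\leq P_a+C/k$, and the first inequality follows.

The function $b\mapsto E_\chi(P_b)$ is Lipschitz, and equals $E_\chi(\psi)$ for large $b$. For $r>0$, the function $P_b-P_{b-r}$ is non-negative, and is at least $r$ on $\mathcal C_b$. By concavity and \eqref{contact},
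\[
E_\chi(P_b)-E_\chi(P_{b-r})\geq\frac1V\int_M(P_b-P_{b-r})\,\chi\wedge\omega_{P_b}^{n-1}\geq\frac rV\int_{\mathcal C_b}\chi\wedge\omega_q^{n-1}.
\]
Divide by $r$, let $r\to0$ and integrate in $b$.
\end{proof}

\subsection{Non-collapsing}
Proposition \ref{spec} gives no control of $o(N)$ exceptional eigenvalues, whereas by \eqref{top} the potential is governed by the largest one. The next result bridges this gap.

\begin{proposition}\label{noncollapse}
For each $\eps>0$ there are $\delta>0$ and $k_0$ such that, if $k\geq k_0$ and $G\in\scB_k$ satisfies $\frac1N\tr(B-\kappa)_+\leq\delta$, then $m(a_1-\eps)\geq\delta$.
\end{proposition}

\begin{proof}
Since $B\leq\kappa+(B-\kappa)_+$, for $a\leq a_1$ we have
\begin{equation}\label{upper}
\tr\big((A-a)_+B\big)\leq(a_1-a)\big(\kappa\,\#\{i:a_i>a\}+\tr(B-\kappa)_+\big).
\end{equation}

\smallskip\noindent\emph{Step 1: there are $\delta_0,R>0$ such that, for large $k$, $\frac1N\tr(B-\kappa)_+\leq\delta_0$ implies $m(a_1-R)\geq\delta_0$.}
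This is an isoperimetric estimate. As in the analytic proof of the Khovanskii--Teissier inequalities, we use an auxiliary Monge--Amp\`ere equation.

Replacing $q$ by $0$ moves each $a_i$ by at most $\sup|q|$, so in this step we may take $q=0$. Let $a=a_{\lceil\delta_0N\rceil}$. By \eqref{count}, for large $k$ there is a Borel set $S\subset\mathcal C_{a-1}$ with $\int_S\omega^n=\delta_0V/2$. Approximate $(2/\delta_0)\mathbf 1_S$ in $L^1$ by smooth functions $0<f\leq4/\delta_0$ with $\int f\omega^n=V$. Put $c_0=(V^{-1}\int\chi^n)^{1/n}$. By Yau's theorem and its uniform estimate \cite{Yau78,GZ}, there are K\"ahler forms $\chi'=\chi+dd^cg$ with
\[
\chi'^{\,n}=c_0^nf\omega^n,\qquad\sup|g|\leq C(\delta_0).
\]
The arithmetic-geometric mean inequality gives $\chi'\wedge\omega^{n-1}\geq c_0f^{1/n}\omega^n$. Let $P=P_{a-1}$. Keeping one term of \eqref{energy} and using \eqref{contact}, we get
\[
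E_{\chi'}(\psi)-E_{\chi'}(P)\geq\frac{c_0}{nV}\int_S(\psi-a+1)f^{1/n}\omega^n .
\]
Replacing $\chi'$ by $\chi$ changes the left side by $\frac1{nV}\int g\,(\omega_P^n-\omega_\psi^n)$, which is bounded in terms of $\delta_0$. Now pass to the limit in $f$, and use \eqref{top} and the uniform bound $\int|\hat\psi|\,\omega^n\leq C$. This gives
\[
E_\chi(\psi)-E_\chi(P)\geq\frac{c_0}n\Big(\frac{\delta_0}2\Big)^{1-1/n}(a_1-a)-C(\delta_0).
\]
Since $P_a\leq P+1$, Lemma \ref{key} and \eqref{upper} bound the left side above by $(\kappa+1)\delta_0(a_1-a)+C$. Fix $\delta_0$ so small that $\frac{c_0}n(\delta_0/2)^{1-1/n}\geq(\kappa+2)\delta_0$. Then $a_1-a$ is bounded by a constant $R$.

\smallskip\noindent\emph{Step 2: from $R$ to $\eps$.}
The set of $\omega$-psh functions $u$ with $\sup(u-q)=0$ is compact in $L^1$, and $u\mapsto\sup(u-q)$ is $L^1$-continuous on $\omega$-psh functions \cite{GZ}. So we can fix an integer $l\geq8R/\eps$ such that
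\[
\sup\big((1-\tfrac1l)u+\tfrac1lu'-q\big)\geq-\eps/8
\]
for all $u,u'$ in this set. In particular
\[
\|e_1^{l-1}s\|_q^2\geq e^{-kl\eps/8}\|e_1\|_q^{2(l-1)}\|s\|_q^2\qquad\text{for all }s\in H^0(L^k).
\]
Let $U$ be spanned by the $e_i$ with $a_i\geq a_1-R$. By \eqref{span}, for $s\in U$,
\[
\|e_1^{l-1}s\|_\psi^2\leq N^le^{-kl(a_1-\eps/4)}\|e_1^{l-1}s\|_q^2 .
\]
Take $\delta\leq\delta_0$. By Step 1, the subspace $e_1^{l-1}U\subset H^0(L^{kl})$ has dimension at least $\delta_0N$. Theorem \ref{dim} at level $kl$ gives $v(a_1-\eps/2)\geq\frac12\delta_0l^{-n}$ for large $k$.

Wherever $\omega_q\geq0$ we have $\chi\wedge\omega_q^{n-1}\geq C^{-1}\omega_q^n$. So Lemma \ref{key} with $a=a_1-\eps$ gives $\frac1N\tr((A-a)_+B)\geq c_1$ for large $k$, where $c_1>0$ is independent of $k$, $G$ and $\delta$. By \eqref{upper}, $c_1\leq\eps(\kappa\,m(a_1-\eps)+\delta)$. It suffices to take $\delta\leq c_1/((\kappa+1)\eps)$.
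\end{proof}

By Proposition \ref{spec}, the hypothesis of Proposition \ref{noncollapse} holds for $G=G_t$ once $k$ and $t$ are large. We write $a_i(t)$ for the eigenvalues of $A(H_q,G_t)$. They decrease with $t$.

\begin{corollary}\label{atom}
There is $\delta_1>0$ such that $\lambda_1$ has multiplicity at least $\delta_1N$ for large $k$. Moreover $\lambda_1\to\zeta$ as $k\to\infty$.
\end{corollary}

\begin{proof}
For large $k$ and $t$, at least $\delta_1N$ of the $a_i(t)$ lie within distance $1$ of $a_1(t)$. Since $a_i(t_j)/t_j\to-\lambda_i$, the first claim follows. Let $\lambda$ be a limit point of $\lambda_1\in[0,\beta_k]$. As $\nu_k\to\sigma$, the measure $\sigma$ is supported in $[\lambda,\infty)$ and has an atom at $\lambda$. So $\lambda=\zeta$.
\end{proof}

\subsection{The speed of the largest eigenvalue}
We need to control the speed of $a_1$ at every late time; a bound on average would not suffice. To do so we compare the top eigenspaces with a fixed subspace on which the flow is slow.

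\begin{proposition}\label{speed}
For fixed $q$ and $r>0$, we have $a_1(t+r)\geq a_1(t)-\zeta r-o(1)$ as $\min(k,t)\to\infty$.
\end{proposition}

\begin{proof}
Fix $\eps>0$. By Proposition \ref{noncollapse} and Corollary \ref{atom}, there is $\delta>0$ such that $j=\lfloor\delta N\rfloor$ satisfies
\[
a_{2j}(t)\geq a_1(t)-\eps,\qquad\lambda_{2j}=\lambda_1
\]
for large $k$ and $t$. Choose $\eta\in(0,\eps)$ with $\sigma((\zeta,\zeta+\eta])<\delta/20$, and put $W=W_{\lambda_1+\eta}$. Then $\dim W\geq2j$. Write $\Xi=\Xi(G_t)$, and let $\Pi_W$ be the $G_t$-orthogonal projection onto $W$. Since $\nu_k\to\sigma$ and $\lambda_1\to\zeta$, for large $k$ we have
\begin{equation}\label{gap}
\Xi\geq\lambda_1+\eta(1-\Pi_W),\qquad\tr\big(\Pi_W(\Xi-\lambda_1)\big)=\sum_{\lambda_i\leq\lambda_1+\eta}(\lambda_i-\lambda_1)\leq\frac{\eta j}{16}.
\end{equation}
By Proposition \ref{spec} we can fix $\tau$ such that, for $k,t\geq\tau$, all of the above holds, $k^{-1}\log2\leq\eps$, and $\sqrt{N/j}\,\|B-\Xi\|\leq\eta/32$.

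Let $b_1\geq b_2\geq\cdots$ be the eigenvalues of $A(H_q|_W,G_t|_W)$. By the min-max principle, $b_1\leq a_1$ and $b_j\geq a_{N-j}$. Put
\[
\bar a=\frac1{2j}\sum_{i\leq2j}a_i,\qquad\bar b=\frac1j\sum_{i\leq j}b_i .
\]
Let $\Pi$ and $\Pi'\leq\Pi_W$ be the $G_t$-orthogonal projections onto the spans of the corresponding $2j$ and $j$ eigenvectors. The sum $2j\bar a$ is the maximum of $\frac1k\log(\det H_q|_U/\det G_t|_U)$ over subspaces $U$ of dimension $2j$, and similarly for $j\bar b$. Hence $\bar a$ and $\bar b$ are Lipschitz in $t$, and almost everywhere $\bar a'=-\frac1{2j}\tr(\Pi B)$ and $\bar b'=-\frac1j\tr(\Pi'B)$. Replacing $B$ by $\Xi$ changes each of these by at most $\eta/32$. So \eqref{gap} gives
\begin{equation}\label{ode}
\bar b'\geq-\lambda_1-\eta,\qquad(\bar a-\bar b)'\leq-\frac\eta{2j}\tr\big(\Pi(1-\Pi_W)\big)+\frac\eta8 .
\end{equation}

Suppose that $\tr(\Pi(1-\Pi_W))<j/2$. Then $\Pi\,\Pi_W\Pi$ has at least $j$ eigenvalues larger than $1/2$, and therefore so does $\Pi_W\Pi\,\Pi_W$. Thus $G_t(\Pi s)\geq\frac12G_t(s)$ on a $j$-dimensional subspace of $W$. The projection $\Pi$ is also $H_q$-orthogonal, so on this subspace
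\[
H_q(s)\geq H_q(\Pi s)\geq e^{ka_{2j}}G_t(\Pi s)\geq\tfrac12e^{ka_{2j}}G_t(s).
\]
It follows that $b_j\geq a_{2j}-\eps\geq a_1-2\eps$, and so $\bar a-\bar b\leq2\eps$.

By \eqref{ode}, we conclude that $(\bar a-\bar b)'\leq-\eta/8$ at almost every $t\geq\tau$ at which $\bar a-\bar b>2\eps$. At $t=\tau$ we have $\bar a-\bar b\leq2\sqrt{N/j}\,d_k(H_q,G_\tau)$, and this is bounded independently of $k$ by Lemma \ref{convex}(i) with $H=H_0$. Hence there is $\tau'$, independent of $k$, such that $\bar a-\bar b\leq2\eps$ for all $t\geq\tau'$. For such $t$,
\[
a_1(t+r)\geq\bar b(t+r)\geq\bar b(t)-(\lambda_1+\eta)r\geq a_1(t)-3\eps-(\lambda_1+\eps)r .
\]
Since $\lambda_1\to\zeta$ and $\eps$ is arbitrary, the proposition follows.
\end{proof}

\section{Convergence for all time}\label{s5}

For $x\in M$, let $\Gamma_x$ be the set of $(1,1)$-forms $\alpha>0$ at $x$ with $\tr_\alpha\chi\leq n\zeta$, or equivalently $\chi\wedge\alpha^{n-1}\leq\zeta\alpha^n$. This set is closed and convex, and its elements satisfy $\alpha\geq\chi/(n\zeta)$. Adding a non-zero semipositive form to an element of $\Gamma_x$ makes the defining inequality strict.

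\begin{definition}
An $\omega$-psh function $u$ is a \emph{subsolution} if $\omega_q(x)\in\Gamma_x$ whenever $q$ is smooth near $x$ and $u-q$ has a local maximum at $x$.
\end{definition}

\subsection{An asymptotic maximum principle}

\begin{proposition}\label{subsol}
Suppose that $t_k\to\infty$ and $\hat\psi_k(t_k)\to u$ in $L^1$ along a sequence $k\to\infty$. Then $u$ is a subsolution.
\end{proposition}

\begin{proof}
Suppose that $u-q$ has a local maximum at $x$ and $\omega_q(x)\notin\Gamma_x$. Note that $\omega_q(x)\geq0$. Add to $q$ a small multiple of $|z|^2$, in coordinates centred at $x$, and patch it with a large constant away from $x$. We may then assume that $q\in C^\infty(M,\R)$, that $x$ is the only global maximum point of $u-q$, and that
\[
\chi\wedge\omega_q^{n-1}\geq\lambda\,\omega_q^n\quad\text{on an open neighbourhood $O$ of $x$, for some }\lambda>\zeta .
\]
By Hartogs' lemma and \eqref{top}, there is $\eps>0$ with $\psi_k(t_k)-q<a_1(t_k)-\eps$ on $M\setminus O$ for large $k$. The same bound holds for $\psi_k(t)$ at all $t\geq t_k$, because $\psi_k(t)$ decreases.

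For $0\leq r\leq r_0=\eps/\lambda$, put $a(r)=a_1(t_k)-\lambda r$, and use the notation of Section \ref{s4} for $G=G_{t_k+r}$. Then $A\leq a(r)+\eps$, and $\mathcal C_b\subset O$ for $b\geq a(r)$. By Lemma \ref{key} and \eqref{count}, uniformly in $r$,
\begin{align*}
\frac1N\tr\big((A-a(r))_+B\big)&\geq\lambda\int_{a(r)}^{a(r)+\eps}v(b)\,db-o(1)\\
&\geq\lambda\int_{a(r)}^{a(r)+\eps}m(b)\,db-o(1)=\frac\lambda N\tr\,(A-a(r))_+-o(1).
\end{align*}
Let $Y(r)=\frac1{2N}\tr\,(A-a(r))_+^2$, so that $Y(0)=0$. The operator $X=e^{-kA}$ satisfies $X'=kXB$. Therefore
\[
Y'(r)=\frac1N\tr\big((A-a(r))_+(\lambda-B)\big)\leq o(1),
\]
and so $Y(r_0)\to0$.

Put $\eps'=(\lambda-\zeta)r_0/3$. By Proposition \ref{speed}, $a_1(t_k+r_0)\geq a(r_0)+2\eps'$ for large $k$. By Proposition \ref{noncollapse}, there is $\delta>0$ such that at least $\delta N$ of the $a_i(t_k+r_0)$ are at least $a(r_0)+\eps'$. Thus $Y(r_0)\geq\delta\eps'^2/2$, which is a contradiction.
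\end{proof}

\subsection{Uniqueness of subsolutions}
The counterpart of the next proposition at the minimal slope is due to Liu \cite{Liu26}, and Step 2 below is close to \cite[Section 2]{Liu26}. We give a direct proof for our definition of $\zeta$.

\begin{proposition}\label{unique}
Every $\omega$-psh function $w$ satisfies
\begin{equation}\label{minslope}
\int_M\chi\wedge\langle\omega_w^{n-1}\rangle\geq\zeta\int_M\langle\omega_w^n\rangle .
\end{equation}
Every subsolution $u$ satisfies $\omega_u\geq\chi/(n\zeta)$ and $\chi\wedge\langle\omega_u^{n-1}\rangle=\zeta\langle\omega_u^n\rangle$. Any two subsolutions differ by a constant.
\end{proposition}

\begin{proof}
\emph{Step 1.} Apply \eqref{masses} to $w+j$ and $q=\phi_\tau$. It gives
\[
\int_M\chi\wedge\langle\omega_w^{n-1}\rangle\geq\int_{\mathcal C}\Lambda_q\,\omega_q^n\geq\zeta\int_{\{w+j>q\}}\langle\omega_w^n\rangle-V\int(\zeta-x)_+\,d\sigma_\tau(x).
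\]
Let $j\to\infty$ and then $\tau\to\infty$. As $\sigma$ is supported in $[\zeta,\infty)$, we obtain \eqref{minslope}.

\smallskip\noindent\emph{Step 2.} Call an $\omega$-psh function $w$ \emph{admissible} if the absolutely continuous part $\omega_{w,\ac}$ lies in $\Gamma_x$ for almost every $x$. We claim that subsolutions are admissible, and that admissible functions satisfy
\begin{equation}\label{fatou}
\zeta\langle\omega_w^n\rangle-\chi\wedge\langle\omega_w^{n-1}\rangle\ \geq\ \zeta\,\omega_{w,\ac}^n-\chi\wedge\omega_{w,\ac}^{n-1}\ \geq\ 0 .
\end{equation}

Work in a small coordinate ball, with a constant form $\chi_0$ such that $\chi_0\leq\chi\leq(1+\eps)\chi_0$. Let $\Gamma^0\supset\Gamma_x$ be the convex set defined using $\chi_0$. It is a countable intersection of half-spaces $\{\tr(S\alpha)\geq c_S\}$ with $S$ positive definite. For each Laplace-type inequality $\tr(S\,dd^cf)\geq c_S$, the viscosity and distributional senses agree. So for a subsolution $w$ we get $\omega_{w,\ac}\in\Gamma^0$ almost everywhere. Shrinking the balls and letting $\eps\to0$ shows that $w$ is admissible.

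Now let $w$ be admissible, and write $\omega_w=dd^cf$ on the ball. The singular part of $dd^cf$ is positive, so $f$ satisfies all the half-space inequalities. So does $f_j=\max(f,f_0-j)$, where $f_0$ is a quadratic with $dd^cf_0\in\Gamma^0$. The mollifications of $dd^cf_j$ therefore lie in $\Gamma^0$, where $\Theta(\alpha)=\zeta\alpha^n-\chi_0\wedge\alpha^{n-1}$ is non-negative. They converge almost everywhere to $(dd^cf_j)_{\ac}$. The Bedford--Taylor convergence theorem and Fatou's lemma give $\Theta(dd^cf_j)\geq\Theta((dd^cf_j)_{\ac})$. Restrict this to the plurifine open set $\{f>f_0-j\}$ and let $j\to\infty$. We obtain
\[
\zeta\langle\omega_w^n\rangle-(1+\eps)^{-1}\chi\wedge\langle\omega_w^{n-1}\rangle\geq\Theta(\omega_{w,\ac})\geq\zeta\,\omega_{w,\ac}^n-\chi\wedge\omega_{w,\ac}^{n-1}.
\]
Letting $\eps\to0$ proves \eqref{fatou}.

By \eqref{minslope}, both inequalities in \eqref{fatou} are equalities for every admissible $w$. This gives the equation for a subsolution $u$. Moreover $\omega_u\geq\omega_{u,\ac}\geq\chi/(n\zeta)$.

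\smallskip\noindent\emph{Step 3.} Let $u_1,u_2$ be subsolutions. Put $w=\log(e^{u_1}+e^{u_2})$, $p=e^{u_1-w}$ and $g=u_1-u_2\in W^{1,1}(M)$. Then almost everywhere
\[
\omega_{w,\ac}\geq p\,\omega_{u_1,\ac}+(1-p)\,\omega_{u_2,\ac}+p(1-p)\,\tfrac{\sqrt{-1}}{2\pi}\,\partial g\wedge\bar\partial g .
\]
For smooth potentials this is an identity, and the general case follows by local mollification and Fatou's lemma. So $w$ is admissible, and the second inequality in \eqref{fatou} is strict almost everywhere on $\{dg\neq0\}$. By Step 2, $dg=0$ almost everywhere. Thus $g$ is constant.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{joint}]
The $\omega$-psh functions with supremum zero form a compact subset of $L^1$. By Propositions \ref{subsol} and \ref{unique}, $\hat\psi_k(t)$ has exactly one limit point $u$ as $\min(k,t)\to\infty$. Hence $\hat\psi_k(t)\to u$ in $L^1$, and $\omega_\infty=\omega_u$ has the stated properties.
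\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{commute}]
Given $\eps>0$, choose $T$ such that $\|\hat\psi_k(t)-u\|_{L^1}\leq\eps$ for $k,t\geq T$. The same bound holds for limit points as $t\to\infty$. Letting $k\to\infty$ with $t$ fixed, Theorem \ref{DK} gives $\|\hat\phi_t-u\|_{L^1}\leq\eps$ for $t\geq T$. This proves the corollary. It also shows that $\|\hat\psi_k(t)-\hat\phi_t\|_{L^1}\leq2\eps$ for $k,t\geq T$. On $[0,T]$ the same bound holds for large $k$, by Theorem \ref{DK}.
\end{proof}

\subsection{Failure of smooth convergence}
We compute a Lelong number of $\omega_\infty$ in the setting of Theorem \ref{example}. The description of the limit on this surface goes back to Fang--Lai \cite{FL13}; see also \cite{DMS23}.

\begin{proof}[Proof of Theorem \ref{example}]
Let $x=8-4\sqrt3\in(1,2)$ and $y=1/(2\zeta)$. Apply \eqref{minslope} to the sum of $(x-1)[\mathsf E]$ and a K\"ahler form in the class $4\mathsf H-x\mathsf E$. It gives
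\[
\zeta\leq\frac{8-x}{16-x^2}=\frac1{2x},
\]
so $y\geq x$.

By Proposition \ref{unique}, the current $S=\omega_\infty-y\chi$ is positive and satisfies $\langle S^2\rangle=y^2\chi^2$. Its class is $(4-2y)\mathsf H+(y-1)\mathsf E$. So $S=\pi^*S'+(y-1)[\mathsf E]$, where $\pi$ is the blow-down and $S'=\pi_*S$ is a positive current of degree $4-2y$ on $\mathbb P^2$. Therefore
\[
3y^2=\int_{\mathbb P^2}\langle S'^2\rangle\leq(4-2y)^2,
\]
which says that $y\leq x$. Hence $y=x$, and $S'$ has full Monge--Amp\`ere mass. Its Lelong numbers thus vanish \cite{GZ}. So the generic Lelong number of $\omega_\infty$ along $\mathsf E$ is $x-1=7-4\sqrt3$, which is irrational.

Fix $k$, and suppose that $\|\hat\psi_k(t)-\hat\phi_t\|_{C^0}$ is bounded along a sequence $t\to\infty$. Along a subsequence, $\hat\psi_k(t)$ converges to $\frac1k\log\sum|s_i|^2$ for some sections $s_i$ of $L^k$, not all zero. The Lelong numbers of this function lie in $\frac1k\mathbb Z$. But it differs by a bounded function from the potential $\lim\hat\phi_t$ of $\omega_\infty$, which is a contradiction. Finally, by Green's formula, a bound on $\|\omega_k(t)-\omega(t)\|_{C^0}$ would bound $\|\hat\psi_k(t)-\hat\phi_t\|_{C^0}$.
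\end{proof}

\end{document}
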